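\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm i}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Imm}{Im}
\title{Syzygies and sharp estimates without constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the range of an arbitrary system of linear PDE with constant coefficients on the local Sobolev spaces of a convex open set. No rank, ellipticity or homogeneity condition is imposed. The answer is given by the Gram matrix of a finite prolongation of the system, and extends H\"ormander's theorem for one equation. Every system has an optimal gain of derivatives, which is attained, is rational, and is characterized by a division problem for polynomials. For homogeneous systems of order $\kappa$, the gain is $\kappa$ under the real constant rank condition and at most $\kappa-1$ without it. It can also be a loss that is doubly exponential in the dimension. The proof rests on a version of the Ehrenpreis--Malgrange--Palamodov theorem whose constants depend on the system only through a Hilbert function.
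\end{abstract}

\section{Introduction}

This paper is devoted to one question:
\begin{quote}
If a linear system with constant coefficients, $Au=f$, has a solution, how regular can the solution be made?
\end{quote}
Throughout, $A$ is a nonzero $\ell\times k$ matrix over $R=\C[z_1,\dots,z_n]$, acting on vector fields through $z=D=-\ii\nabla$, and $\Omega\subset\R^n$ is a nonempty convex open set. Existence is a matter of algebra. Call $f$ \emph{compatible} if $q(D)f=0$ for every row $q\in R^\ell$ with $qA=0$. By the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Eh,Mal,Pa}, compatibility suffices for solvability in $C^\infty(\Omega)$ and in $\mathcal D'(\Omega)$. In the Sobolev scale, the proofs of that theorem lose a finite but unspecified number of derivatives.

The sharp answer is classical in two cases. For one equation $Pu=f$ in one unknown, H\"ormander showed that it is governed by the function $(\sum_\alpha|\partial^\alpha P(\xi)|^2)^{1/2}$, see \cite[Ch.~10]{H2}. For a homogeneous system of \emph{real constant rank}, meaning that $\operatorname{rank}A(\xi)$ is constant on $\R^n\setminus\{0\}$, one gains as many derivatives as the order. This fact underlies compensated compactness \cite{Mu,FM}, and Guerra and Rai\c t\u a \cite{GR} proved that the corresponding estimate on $\R^n$ holds for no other operator. Estimates on domains under rank hypotheses can be found in \cite{AR,Sc}, and domination inequalities between matrix operators in \cite{CR}.

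H\"ark\"onen, Nicklasson and Rai\c t\u a \cite{HNR} related constant rank to the primary decomposition of the module of $A$. They hoped that algebra of this kind would lead to estimates for general systems, and to a decomposition of rough solutions into a potential part and a remainder. We obtain such estimates for every $A$, in sharp form. To our knowledge, no sharp result was available for general overdetermined systems.

Let $M=R^\ell A\subset R^k$ be the module generated by the rows of $A$, and let $M_d$ be the space of its elements of degree at most $d$. For a polynomial vector or matrix $B$, let $\|B\|_\zeta$ be the Euclidean norm of its Taylor coefficients at $\zeta\in\C^n$. Write $\jp\zeta=(1+|\zeta|^2)^{1/2}$. Fix an integer $N$ that is admissible for $M$ (Definition~\ref{def:adm}; all large integers are). Let $\bA=Q_0A$ be a matrix whose rows form a basis of the vector space $M_N$. The Gram matrix of these rows at $\zeta$ is
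\[
G(\zeta)=\sum_\alpha\frac1{(\alpha!)^2}\,\partial^\alpha\bA(\zeta)\,\partial^\alpha\bA(\zeta)^*,
\]
and it is positive definite for every $\zeta$. Our main result describes the range of $A$ exactly.

\begin{theorem}\label{thm:range}
Let $s\in\R$ and $f\in\mathcal D'(\Omega)^\ell$, and put $F=Q_0(D)f$. The system $Au=f$ has a solution $u\in H^s_\loc(\Omega)^k$ if and only if $f$ is compatible and
\begin{equation}\label{eq:range}
\int_{\R^n}\jp\xi^{2s}\,\big|G(\xi)^{-1/2}\,\widehat{\chi F}(\xi)\big|^2\,d\xi<\infty
\qquad\text{for all }\chi\in C_c^\infty(\Omega).
\end{equation}
\end{theorem}

For a single polynomial $P$ we may take $N=\deg P$ and $G(\xi)=\|P\|_\xi^2$, which gives H\"ormander's theorem. The second result identifies the optimal Sobolev estimate.

\begin{theorem}\label{thm:gain}
There is a rational number $\gamma(A)$ such that, for all $\gamma,s\in\R$ and all $\Omega$, the following are equivalent:
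\begin{enumerate}
\item Every compatible $f\in H^s_\loc(\Omega)^\ell$ equals $Au$ for some $u\in H^{s+\gamma}_\loc(\Omega)^k$.
\item For each $\chi\in C_c^\infty(\Omega)$ there are $\chi'\in C_c^\infty(\Omega)$ and $C$ such that
\[
\inf\big\{\|\chi(v-w)\|_{H^{s+\gamma}}: w\in\mathcal D'(\Omega)^k,\ Aw=0\big\}\le C\|\chi'Av\|_{H^s}
\]
whenever $v\in\mathcal D'(\Omega)^k$ and $Av\in H^s_\loc(\Omega)^\ell$.
\item There are $d$ and $C$ such that, for every $\xi\in\R^n$, every $m\in M_N$ can be written as
\[
m=qA\quad\text{with}\quad \deg q\le d,\qquad \|q\|_\xi\le C\jp\xi^{-\gamma}\|m\|_\xi .
\]
\item $\gamma\le\gamma(A)$.
\end{enumerate}
\end{theorem}

By the first statement, $\gamma(A)$ does not depend on $N$. The second statement is the sharp interior substitute, valid for all operators, for the projection estimate of compensated compactness. The third is a finite-dimensional problem at each frequency. For homogeneous operators, $\gamma(A)$ measures the failure of constant rank.

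\begin{theorem}\label{thm:rank}
\begin{enumerate}
\item Let the entries of $A$ be homogeneous of degree $\kappa$. Then $\gamma(A)=\kappa$ if $A$ has real constant rank, and $\gamma(A)\le\kappa-1$ otherwise.
\item There are absolute constants $\kappa$ and $c>0$ such that, for all large $n$, some homogeneous system of order $\kappa$ in one unknown has $\gamma(A)\le-2^{2^{cn}}$.
\end{enumerate}
\end{theorem}

To prove these results we cut $f$ into pieces concentrated near the frequencies $\xi\in\Z^n$. Each piece leads to a smooth problem for the translated system $A(\xi+D)$, and the difficulty is that these systems degenerate as $\xi\to\infty$. They all have the same Hilbert function, however, and this turns out to be enough.

\begin{theorem}\label{thm:uniform}
Fix $k$, a function $h$, an integer $N$ admissible for $h$, and $a\in\mathbb N$. Let $\omega\Subset\omega'\subset\R^n$ be open, with $\omega$ convex. There are $b$ and $C$ with the following property. Let $M\subset R^k$ be any submodule with $\dim M_d=h(d)$ for all $d$, and let the rows of $B$ be an orthonormal basis of $M_N$ for $\|\cdot\|_0$. Then for every $w\in C^\infty(\omega')^k$ there is $w'\in H^a(\omega)^k$ with
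\[
Bw'=Bw\ \text{ in }\omega,\qquad \|w'\|_{H^a(\omega)}\le C\|Bw\|_{H^b(\omega')}.
\]
\end{theorem}

Several ingredients are borrowed. The compactness we use is that of Grothendieck's Quot scheme \cite{Gro}; for one equation it reduces to H\"ormander's localizations at infinity \cite[Ch.~10]{H2}. Lemma~\ref{lem:degree} is a standard finiteness statement, compare \cite{Mac}, and related degree bounds over valuation rings are due to Aschenbrenner \cite{As}. Division in Banach algebras of power series goes back to Cartan, Grauert and Hironaka, see \cite{Gra}, and its stability in flat families to Douady \cite{Do}. Our patching argument follows H\"ormander's cohomology with bounds \cite[\S7.6]{H1}. The frequency decomposition is that of modulation spaces \cite{Fe}. All our estimates are interior and based on $L^2$; we make no claim about $L^p$ or about regularity up to the boundary.

Section~\ref{sec:prelim} collects the algebra and the classical results that we need. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:division}, Theorem~\ref{thm:range} in Section~\ref{sec:range}, and Theorems~\ref{thm:gain} and~\ref{thm:rank} in Section~\ref{sec:gain}. In Section~\ref{sec:app} we return to the controllable--uncontrollable decomposition of \cite{HNR} and find the optimal regularity of vector potentials.

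\section{Preliminaries}\label{sec:prelim}

Elements of $R^k$ are rows, $R_d$ is the space of polynomials of degree at most $d$, and $\Delta(\zeta,r)$ is the open polydisc with center $\zeta$ and radius $r$. If $\deg B\le d$, then $\|B\|_\zeta$ is comparable to $\sup_{\Delta(\zeta,r)}|B|$, with constants depending only on $n$, $d$, $r$ and the size of $B$. Moreover,
\begin{equation}\label{eq:temperate}
\|B\|_{\zeta+z}\le C_d\jp z^d\|B\|_\zeta .
\end{equation}

\subsection{Modules and Hilbert Functions}

The \emph{Hilbert function} of a submodule $M\subset R^k$ is $h(d)=\dim M_d$. It does not change if we translate the variable, or multiply $M$ by a constant invertible matrix. For a polynomial matrix $B$ we write $\Syz(B)=\{g:gB=0\}$. Products of vector spaces below denote linear spans of products.

\begin{lemma}\label{lem:degree}
Given $k$ and $h$, there is $N_0$ with the following property. If subspaces $V_d\subset R_d^k$ satisfy $\dim V_d=h(d)$ and $R_1V_d\subset V_{d+1}$ for all $d\ge0$, then $V_{N+d}=R_dV_N$ for all $N\ge N_0$ and $d\ge0$.
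\end{lemma}

\begin{proof}
Homogenizing $V_d$ to degree $d$ turns $\bigoplus V_d$ into a graded submodule of $\C[z_0,\dots,z_n]^k$ with Hilbert function $h$. We must bound the degrees of its generators. Its initial module for a monomial order has the same Hilbert function, and a Gr\"obner basis generates. So it suffices to show that only finitely many monomial submodules have Hilbert function $h$.

Suppose there were infinitely many. A diagonal argument gives a sequence of distinct ones which, in each fixed degree, eventually agree with a monomial submodule $E$. Late terms contain the finitely many generators of $E$ and have the same Hilbert function as $E$. Hence they equal $E$, a contradiction.
\end{proof}

\begin{definition}\label{def:adm}
An integer $N\ge N_0$ is \emph{admissible} for $h$, and for every submodule $M\subset R^k$ with Hilbert function $h$. Once $N$ is fixed, an \emph{orthonormal generator} of $M$ at $\zeta$ is a matrix whose rows form an orthonormal basis of $M_N$ for $\|\cdot\|_\zeta$.
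\end{definition}

Let $B$ be such a matrix, with $p=h(N)$ rows. By Lemma~\ref{lem:degree} we have $R_d^pB=M_{N+d}$. Thus the rows of $B$ generate $M$, and $\Syz(B)$ has the Hilbert function
\begin{equation}\label{eq:hprime}
h'(d)=p\dim R_d-h(N+d).
\end{equation}
Fix $N'$ admissible for $h'$. The next lemma is the reason for working with orthonormal generators.

\begin{lemma}\label{lem:compact}
Consider all pairs $(B',B)$ in which $B$ is an orthonormal generator at $0$ of a module with Hilbert function $h$, and $B'$ is an orthonormal generator at $0$ of $\Syz(B)$. The closure $\mathcal K$ of this set is compact, and for every $(B',B)\in\mathcal K$ the rows of $B'$ generate $\Syz(B)$.
\end{lemma}

\begin{proof}
Sizes, degrees and coefficients are bounded, so $\mathcal K$ is compact. Let $(B_i',B_i)\to(B',B)$, where $B_i$ generates $M^{(i)}$. Along a subsequence, $M^{(i)}_d$ converges in the Grassmannian to a space $V_d$, for every $d$. Lemma~\ref{lem:degree} applies to these spaces, and the rows of $B$ form a basis of $V_N$. Hence $R_d^pB=V_{N+d}$, so $\Syz(B)$ has Hilbert function $h'$. The rows of $B'$ are $h'(N')$ orthonormal elements of $\Syz(B)_{N'}$. They are therefore a basis of this space, and they generate $\Syz(B)$ by Lemma~\ref{lem:degree}.
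\end{proof}

\begin{example}
Bounded, independent generators are not enough. The polynomials $z-\varepsilon$ and $z^2$ generate $\C[z]$ for $\varepsilon\ne0$, but $1=g_1(z-\varepsilon)+g_2z^2$ forces $g_2(\varepsilon)=\varepsilon^{-2}$. At $\varepsilon=0$ they acquire the new syzygy $(z,-1)$.
\end{example}

\subsection{Tools from Analysis}

We use four classical results.
\begin{itemize}
\item[(F1)] If $B$ is a polynomial matrix, $g$ is holomorphic on a polydisc and $gB=0$, then $g$ is a combination of elements of $\Syz(B)$ with coefficients holomorphic on that polydisc. The same holds for germs \cite[\S\S7.2, 7.6]{H1}.
\item[(F2)] If $\Phi$ is plurisubharmonic on $\C^n$, and $\Theta$ is a $\bar\partial$-closed $(0,j)$-form with $j\ge1$ and $\int|\Theta|^2e^{-\Phi}<\infty$, then $\Theta=\bar\partial\Xi$ with $\int|\Xi|^2\jp\zeta^{-4}e^{-\Phi}\le\int|\Theta|^2e^{-\Phi}$ \cite[Thm.~4.4.2]{H1}.
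\item[(F3)] On a convex open set, every smooth compatible $f$ equals $Au$ with $u$ smooth. Every smooth solution of $Au=0$ there is a limit in $C^\infty$ of smooth solutions on $\R^n$ \cite[\S7.6]{H1}.
\item[(F4)] Functions defined from semialgebraic data by quantifiers, suprema and infima are semialgebraic. A positive semialgebraic function of $\lambda$ is asymptotic to $c\lambda^e$ as $\lambda\to\infty$, with $c>0$ and $e\in\mathbb Q$ \cite[App.~A]{H2}.
\end{itemize}
For a row $\varphi$ of compactly supported distributions, put $\check\varphi(\zeta)=\langle\varphi,e^{\ii x\cdot\zeta}\rangle$, with the bilinear pairing. Define $B^t\varphi$ by $\langle B^t\varphi,u\rangle=\langle\varphi,Bu\rangle$. Then $(B^t\varphi)^\vee=\check\varphi B$.

\section{Uniform Division}\label{sec:division}

We deduce Theorem~\ref{thm:uniform} from two propositions, which are proved afterwards.

\begin{proposition}[Local division]\label{prop:local}
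Fix $k$, $h$, an admissible $N$, and $r>0$. There are $\rho\in(0,r)$ and $C$ with the following property. Let $B$ be an orthonormal generator at $\zeta_0$ of a submodule of $R^k$ with Hilbert function $h$. Let $U=g_0B$ with $g_0$ holomorphic on $\Delta(\zeta,r)$. Then $U=gB$ on $\Delta(\zeta,\rho)$, where $g$ is holomorphic and
\[
\sup_{\Delta(\zeta,\rho)}|g|\le C\jp{\zeta-\zeta_0}^N\sup_{\Delta(\zeta,r)}|U|.
\]
\end{proposition}

\begin{proposition}[Patching]\label{prop:patch}
Fix $p$, $h$, and $r,\Lambda>0$. There are $L$ and $C$ with the following property. Let $B$ be a polynomial matrix with $p$ rows such that $\Syz(B)$ has Hilbert function $h$. Let $\Phi$ be plurisubharmonic and $\Lambda$-Lipschitz on $\C^n$, and let $U$ be entire. Suppose that on each $\Delta(\zeta,r)$ we have $U=g_\zeta B$, with $g_\zeta$ holomorphic and $|g_\zeta|\le e^{\Phi(\zeta)}$. Then $U=gB$ with $g$ entire and $|g(\zeta)|\le C\jp\zeta^Le^{\Phi(\zeta)}$.
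\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\varphi$ be a row of test functions in $\omega$, and let $\mu$ be the norm of $B^t\varphi$ in the dual of $H^a(\omega)^k$. We claim that
\begin{equation}\label{eq:dual}
|\langle\varphi,Bw\rangle|\le C\mu\|Bw\|_{H^b(\omega')}.
\end{equation}
We may assume $\mu>0$. Put $H(\zeta)=\sup_{x\in\omega}(-x\cdot\Imm\zeta)$. Testing $B^t\varphi$ on exponentials shows that $U=\check\varphi B$ satisfies $|U(\zeta)|\le C\mu\jp\zeta^ae^{H(\zeta)}$. By Proposition~\ref{prop:local} and \eqref{eq:hprime}, Proposition~\ref{prop:patch} applies with
\[
\Phi=H+(a+N)\log\jp\zeta+\log(C\mu).
\]
We obtain $\check\varphi B=gB$, with $g$ entire and $|g|\le C\mu\jp\zeta^{a+N+L}e^H$.

By the Paley--Wiener--Schwartz theorem, $g=\check\vartheta$ for a distribution $\vartheta$ supported in $\overline\omega$. Also $\|\vartheta\|_{H^{-b}}\le C\mu$ for any integer $b\ge a+N+L+n$. Since $B^t\vartheta=B^t\varphi$, we have $\langle\varphi,Bw\rangle=\langle\vartheta,Bw\rangle$, and \eqref{eq:dual} follows. The Hahn--Banach theorem and the reflexivity of $H^a(\omega)$ now give $w'$ with the stated bound and with $\langle B^t\varphi,w'\rangle=\langle\varphi,Bw\rangle$ for all $\varphi$.
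\end{proof}

For Proposition~\ref{prop:local} we need a division theorem with no loss of radius. Fix positive numbers $\lambda_1,\dots,\lambda_n,\mu_1,\mu_2,\dots$ that are linearly independent over $\mathbb Q$. For $0<t<1$, let $\mathcal B_t$ be the Banach algebra of power series with norm $\sum|a_\alpha|t^{\lambda\cdot\alpha}$. For rows we use the norm $\|U\|=\sum_jt^{\mu_j}\|U_j\|$. Let $\mathcal O_0$ be the ring of convergent power series.

\begin{lemma}\label{lem:banach}
Let $B$ be a $p\times k$ polynomial matrix. For every sufficiently small $t$ there is $C$ such that each $U\in\mathcal O_0^pB\cap\mathcal B_t^k$ equals $gB$ with $g\in\mathcal B_t^p$ and $\|g\|\le C\|U\|$.
\end{lemma}

\begin{proof}
The monomials $z^\alpha e_j$ have distinct weights $\lambda\cdot\alpha+\mu_j$. The leading monomial of a series is the one of least weight. By Dickson's lemma, there are finitely many $W_i=g_iB$ in $\mathcal O_0^pB$, with leading terms monomials $\mathfrak m_i$, such that the leading monomial of each nonzero element of $\mathcal O_0^pB$ is divisible by some $\mathfrak m_i$. For small $t$ we have $g_i\in\mathcal B_t^p$ and $\|W_i-\mathfrak m_i\|\le\frac12\|\mathfrak m_i\|$.

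Assign to each monomial divisible by some $\mathfrak m_i$ one such index $i$. Define an operator $T$ on $\mathcal B_t^k$ that sends such a monomial $z^\alpha\mathfrak m_i$ to $z^\alpha W_i$ and fixes all other monomials. Then $\|T-I\|\le\frac12$, so $T$ is invertible. Expanding $T^{-1}U$, we find
\[
U=\sum a_iW_i+V,\qquad \sum\|a_i\|\,\|\mathfrak m_i\|\le2\|U\|,
\]
where no monomial of $V$ is divisible by any $\mathfrak m_i$. Since $V\in\mathcal O_0^pB$, this forces $V=0$. Take $g=\sum a_ig_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
An orthonormal generator at $\zeta$ has the form $EB$, with $E$ constant and $|E|\le C\jp{\zeta-\zeta_0}^N$ by \eqref{eq:temperate}. After a translation we may therefore assume $\zeta=\zeta_0=0$.

Fix $(B',B)$ in the set $\mathcal K$ of Lemma~\ref{lem:compact}. Choose $t$ so small that $t^{\lambda_i}<r$ for all $i$, and that Lemma~\ref{lem:banach} applies to both $B$ and $B'$. Given $g\in\mathcal B_t^p$, choose $\tilde g$ with $\tilde gB=gB$ and $\|\tilde g\|\le C\|gB\|$. By (F1) and Lemma~\ref{lem:compact}, $g-\tilde g$ lies in the $\mathcal O_0$-module generated by the rows of $B'$. So there is $g'$ over $\mathcal B_t$ with
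\[
\|g'\|\le C\|g\|,\qquad\|g-g'B'\|\le C\|gB\|.
\]
Let $(\tilde B',\tilde B)\in\mathcal K$ be within $\varepsilon=1/(4C)$ of $(B',B)$ in operator norm. Then $g_1=g-g'\tilde B'$ satisfies
\[
g_1\tilde B=g\tilde B,\qquad
\|g_1\|\le C\|gB\|+C\varepsilon\|g\|\le C\|g\tilde B\|+\tfrac12\|g\|.
\]
If $g\tilde B\neq0$, finitely many repetitions give $g_*$ with $g_*\tilde B=g\tilde B$ and $\|g_*\|\le3C\|g\tilde B\|$. If $g\tilde B=0$, take $g_*=0$.

Functions holomorphic on $\Delta(0,r)$ belong to $\mathcal B_t$, and Cauchy's estimates bound their norms by a multiple of their suprema. In turn, the norm of $\mathcal B_t$ controls the supremum on $\Delta(0,\rho)$ for $\rho=\min_it^{\lambda_i}$. This proves the assertion with the same $\rho$ and $C$ on a neighborhood of $(B',B)$ in $\mathcal K$. Finitely many such neighborhoods cover $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
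Put $B_0=B$, and let $B_{j+1}$ be an orthonormal generator at $0$ of $\Syz(B_j)$, for $0\le j<n$. By \eqref{eq:hprime}, the sizes, degree bounds and Hilbert functions that occur for $j\ge1$ can be fixed in terms of $p$ and $h$. Below, $C$ and $L$ may increase from line to line.

Set $r_0=r$. Let $r_{j+1}$ be the radius $\rho$ that Proposition~\ref{prop:local} provides for $B_{j+1}$ and the radius $r_j/2$. Put $\delta=r_n/4$. Take a smooth partition of unity $\chi_a=\chi(\cdot-a)$, indexed by $a\in\delta(\Z+\ii\Z)^n$, with $\operatorname{supp}\chi_a\subset\Delta(a,\delta)$.

For each tuple $(a_0,\dots,a_j)$ with $\bigcap_i\Delta(a_i,\delta)\ne\emptyset$, we construct a holomorphic row $g_{a_0\dots a_j}$ on $\Delta(a_0,r_j)$, bounded by $C\jp{a_0}^Le^{\Phi(a_0)}$. For $j=0$ it is given. For the next index we require
\begin{equation}\label{eq:cech}
g_{a_0\dots a_{j+1}}B_{j+1}=\sum_{i=0}^{j+1}(-1)^i\,g_{a_0\dots\widehat{a_i}\dots a_{j+1}} .
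\end{equation}
The right side is holomorphic on $\Delta(a_0,r_j/2)$, and it is annihilated by $B_j$. For $j=0$ this holds because $g_aB=U$, and for $j\ge1$ it follows from \eqref{eq:cech} at the previous step. Hence (F1) and Proposition~\ref{prop:local} solve \eqref{eq:cech} with the required bound.

Define smooth $(0,j)$-forms on $\C^n$ by
\[
\Theta_j=\sum g_{a_0\dots a_j}\,\chi_{a_0}\,\bar\partial\chi_{a_1}\wedge\dots\wedge\bar\partial\chi_{a_j},\qquad0\le j\le n.
\]
They satisfy $|\Theta_j|\le C\jp\zeta^Le^\Phi$. From \eqref{eq:cech} and the identities $\sum\chi_a=1$ and $\sum\bar\partial\chi_a=0$, we get
\[
\Theta_0B=U,\qquad\Theta_{j+1}B_{j+1}=\bar\partial\Theta_j .
\]
We now construct, by descending induction, closed forms $\Theta_j'$ with $\Theta_j'B_j=\Theta_jB_j$. Start with $\Theta_n'=\Theta_n$, which is closed because it has top degree. Given $\Theta_j'$ with $j\ge1$, solve $\bar\partial\Xi=\Theta_j'$ by (F2), using the weight $2\Phi+2L\log\jp\zeta$, and put $\Theta_{j-1}'=\Theta_{j-1}-\Xi B_j$. This form is closed because $\bar\partial\Theta_{j-1}=\Theta_j'B_j$, and it has the required property because $B_jB_{j-1}=0$.

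Each step costs a fixed power of $\jp\zeta$. So $g=\Theta_0'$ is entire, $gB=U$, and $\int|g|^2\jp\zeta^{-2L}e^{-2\Phi}\le C$. The mean value inequality and the Lipschitz bound on $\Phi$ give the pointwise estimate.
\end{proof}

\section{The Range of a System}\label{sec:range}

For $\omega'\Subset\Omega$, fix $\psi\in C_c^\infty(\R^n)$ with $\psi(0)=(2\pi)^{-n}$, supported in a ball about $0$ of radius less than $\min\{1,\operatorname{dist}(\omega',\partial\Omega)\}$. Put $\psi_\xi(x)=e^{\ii x\cdot\xi}\psi(x)$. By Poisson summation, $\sum_{\xi\in\Z^n}\psi_\xi=\delta_0$. Convolution with $\psi_\xi$ commutes with $A$, so it preserves compatibility. For $F=Q_0(D)f$, define on $\omega'$
\[
F_\xi=e^{-\ii x\cdot\xi}\,G(\xi)^{-1/2}(F*\psi_\xi).
\]

\begin{proposition}\label{prop:pieces}
Let $f$ be compatible. Suppose that $\sum_{\xi\in\Z^n}\jp\xi^{2s}\|F_\xi\|^2_{H^b(\omega')}<\infty$ for all $\omega'\Subset\Omega$ and all $b\in\mathbb N$. Then $Au=f$ has a solution in $H^s_\loc(\Omega)^k$.
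\end{proposition}

\begin{proof}
Take convex open sets $\omega\Subset\omega'\Subset\Omega$ and an integer $a\ge|s|+n$. By (F3), we can write $f*\psi_\xi=A(e^{\ii x\cdot\xi}w_\xi)$ with $w_\xi$ smooth on $\omega'$. The matrix
\[
B_\xi(z)=G(\xi)^{-1/2}\bA(\xi+z)
\]
is an orthonormal generator at $0$ of a translate of $M$, and $B_\xi w_\xi=F_\xi$. All translates of $M$ have the same Hilbert function. So Theorem~\ref{thm:uniform} gives $w_\xi'$ with
\[
B_\xi w_\xi'=B_\xi w_\xi\ \text{ in }\omega,\qquad\|w_\xi'\|_{H^a(\omega)}\le C\|F_\xi\|_{H^b(\omega')},
\]
where $b$ and $C$ do not depend on $\xi$. The rows of $B_\xi$ generate those of $A(\xi+\cdot)$, so $A(e^{\ii x\cdot\xi}w_\xi')=f*\psi_\xi$ in $\omega$.

Let $\chi\in C_c^\infty(\omega)$. Since $\jp\eta^s\le C\jp\xi^s\jp{\eta-\xi}^{a-n}$ and $\sum_\xi\jp{\eta-\xi}^{-2n}\le C$, the Cauchy--Schwarz inequality gives
\[
\jp\eta^{2s}\Big|\sum_\xi\widehat{\chi w_\xi'}(\eta-\xi)\Big|^2\le C\sum_\xi\jp\xi^{2s}\jp{\eta-\xi}^{2a}\big|\widehat{\chi w_\xi'}(\eta-\xi)\big|^2
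\]
for finite sums over $\xi$. Integrating in $\eta$, we see that $u=\sum_\xi e^{\ii x\cdot\xi}w_\xi'$ converges in $H^s_\loc(\omega)$. It solves $Au=f$ in $\omega$.

Finally, exhaust $\Omega$ by convex open sets $\omega_j\Subset\omega_{j+1}$, with solutions $u_j\in H^s_\loc(\omega_j)$. The difference $u_{j+1}-u_j$ solves the homogeneous system in $\omega_j$. By mollification and (F3), it can be approximated in $H^s(\omega_{j-1})$ by smooth solutions on $\R^n$. Correcting the $u_j$ successively by such solutions, we arrange that $\|u_{j+1}-u_j\|_{H^s(\omega_{j-1})}\le2^{-j}$. The limit is the desired solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $f=Au$ with $u\in H^s_\loc$, then $f$ is compatible, and the Leibniz rule gives
\[
\chi F=\sum_\alpha\frac1{\alpha!}(\partial^\alpha\bA)(D)\big[((-D)^\alpha\chi)u\big].
\]
Each matrix $G^{-1/2}\partial^\alpha\bA/\alpha!$ has operator norm at most $1$, so \eqref{eq:range} holds.

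For the converse, note that $cG(\xi)c^*=\|c\bA\|_\xi^2$ for constant rows $c$. Hence \eqref{eq:temperate} implies $|G(\xi)^{-1/2}y|\le C\jp{\eta-\xi}^N|G(\eta)^{-1/2}y|$ for all vectors $y$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\omega'}-\operatorname{supp}\psi$. By Plancherel's theorem and the rapid decay of $\hat\psi$,
\begin{equation}\label{eq:gabor}
\begin{split}
\sum_\xi\jp\xi^{2s}\|F_\xi\|_{H^b(\omega')}^2
&\le C\sum_\xi\int\jp\xi^{2s}\jp{\eta-\xi}^{2b}|\hat\psi(\eta-\xi)|^2\big|G(\xi)^{-1/2}\widehat{\chi F}(\eta)\big|^2d\eta\\
&\le C\int\jp\eta^{2s}\big|G(\eta)^{-1/2}\widehat{\chi F}(\eta)\big|^2d\eta .
\end{split}
\end{equation}
Proposition~\ref{prop:pieces} completes the proof.
\end{proof}

\section{The Optimal Gain and Constant Rank}\label{sec:gain}

We first define $\gamma(A)$. For $\zeta\in\C^n$, let $\bA_\zeta$ be the polynomial matrix $G(\zeta)^{-1/2}\bA$, which is an orthonormal generator of $M$ at $\zeta$. The cost of dividing it by $A$ near $\zeta$ is
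\[
\Gamma_r(\zeta)=\inf\Big\{\sup_{\Delta(\zeta,r)}|g| : g\text{ a holomorphic matrix on }\Delta(\zeta,r),\ gA=\bA_\zeta\Big\}.
\]
The choice $g=G(\zeta)^{-1/2}Q_0$ shows that $\Gamma_r$ has at most polynomial growth. Since $\|\bA_\zeta\|_\zeta\ge1$, we also have
\begin{equation}\label{eq:lower}
\Gamma_r(\zeta)\ge c_r\jp\zeta^{-\deg A}.
\end{equation}
Uniform division lets us replace this analytic quantity by an algebraic one.

\begin{lemma}\label{lem:semialg}
There are a semialgebraic function $\Gamma$ on $\C^n$ and constants $\rho,c>0$ such that $c\,\Gamma_\rho\le\Gamma\le\Gamma_1$.
\end{lemma}

\begin{proof}
For $t>0$, consider the module $Z_{\zeta,t}=\{(y,q):y\bA_\zeta=t\,qA\}$. These modules differ from each other by constant invertible matrices, so they have a common Hilbert function. Let $N_1$ be admissible for it.

Let $t>\Gamma_1(\zeta)$, and choose $g$ on $\Delta(\zeta,1)$ with $gA=\bA_\zeta$ and $|g|\le t$. The rows of $(I,g/t)$ are bounded by $2$. By (F1), they are holomorphic combinations of elements of $Z_{\zeta,t}$. Proposition~\ref{prop:local} gives $(I,g/t)=EW$ near $\zeta$, where $W$ is an orthonormal generator of $Z_{\zeta,t}$ at $\zeta$ and $|E(\zeta)|\le C_0$. The constant $C_0$ does not depend on $\zeta$ or $t$. The polynomial matrix $(X,Y)=E(\zeta)W$ then satisfies
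\begin{equation}\label{eq:XY}
\deg(X,Y)\le N_1,\qquad X\bA_\zeta=t\,YA,\qquad X(\zeta)=I,\qquad\|(X,Y)\|_\zeta\le C_0 .
\end{equation}
Let $\Gamma(\zeta)$ be the infimum of those $t>0$ for which \eqref{eq:XY} has a solution. It is semialgebraic by (F4), and we have just shown that $\Gamma\le\Gamma_1$. Conversely, \eqref{eq:XY} makes $X^{-1}$ bounded on $\Delta(\zeta,\rho)$, with $\rho$ and the bound independent of $\zeta$ and $t$. Taking $g=tX^{-1}Y$ gives $\Gamma_\rho\le C\Gamma$.
\end{proof}

\begin{lemma}\label{lem:exponent}
There is $\gamma(A)\in\mathbb Q$ such that a real number $\gamma$ satisfies $\gamma\le\gamma(A)$ if and only if
\begin{equation}\label{eq:tube}
\sup_{|\Imm\zeta|\le T}\jp\zeta^\gamma\,\Gamma(\zeta)<\infty\qquad\text{for every }T>0.
\end{equation}
Moreover, there are $C$ and $L$ such that $\Gamma(\zeta)\le C\jp\zeta^{-\gamma(A)}\jp{\Imm\zeta}^L$ on $\C^n$.
\end{lemma}

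\begin{proof}
For $T>0$ and $\lambda\ge1$, let $\Psi(T,\lambda)$ be the supremum of $\Gamma$ over the set where $|\Imm\zeta|\le T$ and $\lambda\le\jp\zeta\le2\lambda$. This function is positive, finite and semialgebraic. So $\Psi(T,\lambda)\sim c(T)\lambda^{e(T)}$ as $\lambda\to\infty$, with $e(T)\in\mathbb Q$.

The graph of $\Psi$ lies in the zero set of a nonzero polynomial $P(T,\lambda,y)$. For all but finitely many $T$, the polynomial $P(T,\cdot,\cdot)$ is nonzero, and two of its monomials $\lambda^iy^j$ must then grow at the same rate along $y=\Psi(T,\lambda)$. Hence $e$ takes only finitely many values, and $\gamma(A)=-\max_Te(T)$ has the first property. For $\gamma=\gamma(A)$, the supremum in \eqref{eq:tube} is a finite, nondecreasing, semialgebraic function of $T$. It is therefore polynomially bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
$1\Rightarrow2$. The operator $A$ maps the Fr\'echet space $\{u\in H^{s+\gamma}_\loc:Au\in H^s_\loc\}$ onto the closed subspace of compatible elements of $H^s_\loc$. Apply the open mapping theorem.

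$2\Rightarrow4$. We may assume $0\in\Omega$. Take $\chi=1$ near $0$, and a function $\theta\in C_c^\infty$ with $\theta\ge0$ and $\int\theta=1$. We choose its support so close to $0$ that $\chi=1$ near it and $|\check\theta|\ge\frac12$ on $\Delta(0,1)$.

Let $|\Imm\zeta|\le T$, and let $m=q_0A$ be a row of $\bA_\zeta$, so that $\|m\|_\zeta=1$. Define a row $\varphi$ of test functions by $\check\varphi(z)=\check\theta(z-\zeta)q_0(z)$. Then $(A^t\varphi)^\vee(z)=\check\theta(z-\zeta)m(z)$, which gives
\[
\|A^t\varphi\|_{H^{-s-\gamma}}\le C_T\jp\zeta^{-s-\gamma}.
\]
If $v$ is smooth and $Aw=0$, then $\langle\varphi,Av\rangle=\langle A^t\varphi,\chi(v-w)\rangle$. So statement 2 yields
\[
|\langle\varphi,Av\rangle|\le C_T\jp\zeta^{-s-\gamma}\|\chi'Av\|_{H^s}.
\]
By the Hahn--Banach theorem there is $\vartheta_0$ with $\|\vartheta_0\|_{H^{-s}}\le C_T\jp\zeta^{-s-\gamma}$ such that $\vartheta=\chi'\vartheta_0$ satisfies $A^t\vartheta=A^t\varphi$. For $z\in\Delta(\zeta,1)$ we have $\|\chi'e^{\ii x\cdot z}\|_{H^s}\le C_T\jp\zeta^s$. Therefore $g=\check\vartheta/\check\theta(\cdot-\zeta)$ satisfies $gA=m$ and $|g|\le C_T\jp\zeta^{-\gamma}$ on $\Delta(\zeta,1)$. Thus $\Gamma(\zeta)\le\Gamma_1(\zeta)\le C_T\jp\zeta^{-\gamma}$, which is \eqref{eq:tube}.

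$4\Rightarrow3$. It suffices to treat $\gamma=\gamma(A)$. Let $\xi\in\R^n$, and let $m\in M_N$ with $\|m\|_\xi=1$. For $z\in\C^n$ we can write $m=c\,\bA_{\xi+z}$, where $c$ is a constant row with $|c|=\|m\|_{\xi+z}\le C\jp z^N$. By Lemmas~\ref{lem:semialg} and~\ref{lem:exponent}, on $\Delta(\xi+z,\rho)$ we have
\[
m=gA,\qquad|g|\le C\jp\xi^{-\gamma}\jp z^{L'},\qquad L'=N+L+|\gamma|.
\]
Apply Proposition~\ref{prop:patch} to the matrix $A(\xi+\cdot)$, whose syzygy module has a Hilbert function independent of $\xi$, with $\Phi(z)=L'\log\jp z+\log(C\jp\xi^{-\gamma})$. We get an entire $q$ with
\[
m=qA,\qquad|q(\xi+z)|\le C\jp\xi^{-\gamma}\jp z^d,
\]
where $d$ and $C$ do not depend on $\xi$ or $m$. By Cauchy's estimates, $q$ is a polynomial of degree at most $d$, and $\|q\|_\xi\le C\jp\xi^{-\gamma}$.

$3\Rightarrow1$. Write $\bA_\xi=Q_\xi A$, with $\deg Q_\xi\le d$ and $\|Q_\xi\|_\xi\le C\jp\xi^{-\gamma}$. Put $f_\xi=e^{-\ii x\cdot\xi}(f*\psi_\xi)$. Since $f$ is compatible, $F_\xi=Q_\xi(\xi+D)f_\xi$. Hence
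\[
\sum_\xi\jp\xi^{2(s+\gamma)}\|F_\xi\|^2_{H^b(\omega')}\le C\sum_\xi\jp\xi^{2s}\|f_\xi\|^2_{H^{b+d}(\omega')}.
\]
The right side is finite by the computation \eqref{eq:gabor}, with $f$ and $I$ in place of $F$ and $G$. Proposition~\ref{prop:pieces} now applies with exponent $s+\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\emph{Part 1.} By \eqref{eq:lower}, $\gamma(A)\le\kappa$. Let $\xi_0$ be a real unit vector, and put $\nu=\operatorname{rank}A(\xi_0)$. After permuting rows and columns, we have
\[
A=\begin{pmatrix}a&b\\c&e\end{pmatrix},
\]
where $a$ is a $\nu\times\nu$ block that is invertible at $\xi_0$. (If $\nu=0$, read $\det a=1$.) The Schur complement $\Sigma=e-ca^{-1}b$ is homogeneous of degree $\kappa$, is holomorphic near $\xi_0$, and vanishes at $\xi_0$.

Suppose first that $\nu$ is the maximal rank of $A$ on $\R^n$. Then all larger minors vanish identically, so $\Sigma\equiv0$. The $k\times\ell$ matrix $A^-=\operatorname{diag}(a^{-1},0)$ therefore satisfies $AA^-A=A$. Taking $g=\bA_\zeta A^-$, we obtain
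\begin{equation}\label{eq:regular}
\Gamma_1(\zeta)\le C|\zeta|^{-\kappa}\quad\text{for large }\zeta\text{ with }\zeta/|\zeta|\text{ near }\xi_0.
\end{equation}
If $A$ has real constant rank, finitely many such regions cover each tube $|\Imm\zeta|\le T$ outside a bounded set. So \eqref{eq:tube} holds with $\gamma=\kappa$.

Suppose next that $\nu$ is not maximal. Then $\Sigma$ vanishes at $\xi_0$ to a finite order $j\ge1$. Let $\sigma$ be a row of $\Sigma$ that vanishes to order exactly $j$. The row $m=(0,\det a\cdot\sigma)$ is polynomial and belongs to $M$, and we may take $N\ge\deg m$. Let $\xi=\lambda\xi_0$ with $\lambda\to\infty$. On $\Delta(\xi,1)$, the function $|\det a|$ is comparable to $\lambda^{\nu\kappa}$, and the suprema of $|\sigma|$ and $|\Sigma|$ are comparable to $\lambda^{\kappa-j}$. In particular, $\|m\|_\xi\le C\lambda^{\nu\kappa+\kappa-j}$.

If $m=(q_1,q_2)A$, multiplying on the right by $\binom{-a^{-1}b}{I}$ gives $\det a\cdot\sigma=q_2\Sigma$. For $q=(q_1,q_2)$ of bounded degree, this forces $\lambda^{\nu\kappa}\le C\|q\|_\xi$. Statement 3 of Theorem~\ref{thm:gain} then implies
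\[
\gamma(A)\le\kappa-j\le\kappa-1.
\]

\emph{Part 2.} We use the examples of Mayr and Meyer \cite{MM}, see also \cite{BS}. For large $n$ there are polynomials $P_i$ in $n-2$ variables $y$, of degree at most an absolute constant $\kappa_0$, and a polynomial $m_0$ of degree one in the ideal they generate, with the following property. Every representation $m_0=\sum q_iP_i$ has $\max_i\deg q_i\ge E$, where $E\ge1+2^{2^{cn}}$.

In the variables $(\sigma,\tau,y)$, let $A$ be the column with entries $\sigma^{2\kappa_0}P_i(\tau y/\sigma^2)$. They are homogeneous of degree $2\kappa_0$. For large $K$, the polynomial $m=\sigma^Km_0(\tau y/\sigma^2)$ lies in $M$, and we take $N\ge\deg m$. At $\xi=(1,\lambda,0)$ with $\lambda\ge1$, we have $\|m\|_\xi\le C\lambda$. So Theorem~\ref{thm:gain} gives $m=qA$, with $q$ of bounded degree and $\|q\|_\xi\le C\lambda^{1-\gamma(A)}$. Substituting $(\sigma,\tau,y)=(1,\lambda,w/\lambda)$, we obtain
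\[
m_0(w)=\sum_iq_i(1,\lambda,w/\lambda)P_i(w).
\]
The coefficient of $w^\alpha$ in $q_i(1,\lambda,w/\lambda)$ is $O(\lambda^{1-\gamma(A)-|\alpha|})$. Letting $\lambda\to\infty$, we find that $m_0$ lies in the closure of the space $\{\sum q_iP_i:\deg q_i\le1-\gamma(A)\}$. This space is finite-dimensional, hence closed, and so $E\le1-\gamma(A)$.
\end{proof}

\begin{example}
The gain need not be an integer. For a single polynomial $P$, statement 3 of Theorem~\ref{thm:gain} reads $\|P\|_\xi\ge c\jp\xi^\gamma$. For $P=z_1^2-z_2^3$, the norm $\|P\|_\xi$ is comparable to $1+|P(\xi)|+|\xi_1|+\xi_2^2$, and so $\gamma(P)=4/3$.
\end{example}

\section{Applications to Vector Potentials}\label{sec:app}

In this section $A$ has homogeneous rows. Let $S$ be its syzygy matrix in the sense of \cite{HNR}, so that the columns of $S$ generate the polynomial columns annihilated by $A$. Assume $S\ne0$. Since $\mathcal D'(\Omega)$ is an injective cogenerator \cite{Ob}, the decomposition in \cite[Prop.~3.1, Thm.~3.2]{HNR} gives
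\[
\ker_{\mathcal D'(\Omega)}A=\operatorname{im}_{\mathcal D'(\Omega)}S+\ker_{\mathcal D'(\Omega)}A_u ,
\]
where $A_u$ is the uncontrollable part of $A$. If $A$ has real constant rank or is controllable, then $A_u$ is real elliptic \cite[Thm.~1.1, Prop.~3.1]{HNR}, so its solutions are real analytic. We can now give the sharp form of this decomposition for rough fields.

\begin{corollary}\label{cor:decomp}
Let $A_u$ be real elliptic. Every $v\in H^s_\loc(\Omega)^k$ with $Av=0$ can be written as
\[
v=Su+w,\qquad u\in H_\loc^{s+\gamma(S)}(\Omega),\qquad A_uw=0,
\]
with $w$ real analytic. The exponent $\gamma(S)$ cannot be increased.
\end{corollary}

\begin{proof}
Write $v=Su_0+w$ in distributions, with $A_uw=0$. Then $v-w$ lies in $H^s_\loc$ and is compatible for $S$, so Theorem~\ref{thm:gain} provides $u$.

Conversely, suppose that the decomposition always holds with $u\in H_\loc^{s+\gamma}$. Let $f\in H^s_\loc$ be compatible for $S$. Since $AS=0$, we have $Af=0$, and so $f=Su+w$. The field $w$ is smooth and compatible for $S$, so by (F3) it has a smooth potential. Thus $f$ has a potential in $H_\loc^{s+\gamma}$, and $\gamma\le\gamma(S)$.
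\end{proof}

\begin{example}
The linear part of the planar Euler equations is controllable but does not have constant rank. With $z_1$ dual to time, its syzygy matrix is \cite[\S4]{HNR}
\[
S=\begin{pmatrix}
z_2z_3&0&z_3^2\\
-z_2^2&0&-z_2z_3\\
-z_1z_3&z_3^2-z_2^2&-z_1z_2\\
z_1z_2&-2z_2z_3&-z_1z_3\\
-z_1z_3&z_2^2+z_3^2&z_1z_2
\end{pmatrix}.
\]
We show that $\gamma(S)=1$. Consequently every $L^2_\loc$ solution has a potential in $H^1_\loc$, and in general no better, although $S$ has order two.

Since $S(1,0,0)=0$, Theorem~\ref{thm:rank} gives $\gamma(S)\le1$. Every $m$ in the row module of $S$ satisfies
\begin{equation}\label{eq:euler}
z_3m_1+z_1m_2-z_2m_3=0 .
\end{equation}
So $S$ has rank at most $2$, and it has rank $2$ at each real $\xi$ with $\xi'=(\xi_2,\xi_3)\ne0$. By \eqref{eq:regular}, it remains to bound $\Gamma_1(\zeta)$ for large $\zeta$ with $|\Imm\zeta|\le T$ and $|\zeta_1|\ge|\zeta'|$.

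Let $S'$ consist of the last three rows of $S$. Its first and third columns form $z_1E$, where $E$ has the rows $(-z_3,-z_2)$, $(z_2,-z_3)$ and $(-z_3,z_2)$. These rows also generate $(z_2z_3,z_3^2)$ and $(z_2^2,z_2z_3)$, so $(m_1,m_3)$ always lies in the row module of $E$. As an operator in the two variables $z_2,z_3$, the matrix $E$ is elliptic, so it has gain $1$.

Let $m$ have degree at most $N$. Expand it in powers of $z_1-\operatorname{Re}\zeta_1$, and apply statement 3 of Theorem~\ref{thm:gain} for $E$ to each coefficient. This gives $(m_1,m_3)=qE$, with $q$ of bounded degree and $\|q\|_\zeta\le C_T\|m\|_\zeta$. By \eqref{eq:euler}, $m=z_1^{-1}qS'$. Hence $\Gamma_1(\zeta)\le C_T|\zeta|^{-1}$, and $\gamma(S)\ge1$.
\end{example}

Thus ellipticity of $A_u$ controls the remainder, but not the regularity of the potential. We close with an elementary observation in the same spirit, independent of the results above. In \cite[\S5]{HNR} it is suggested that compactly supported and periodic $A$-quasiconvexity coincide exactly when $A_u$ is real elliptic. Neither implication holds.

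\begin{example}
For $v\colon\R^3\to\R^{2\times2}$, let $A$ be the row-wise curl in the variables $x_1,x_2$. This operator is controllable. The determinant is compactly supported $A$-quasiconvex, because it is a null Lagrangian on each plane $x_3=\mathrm{const}$. It is not periodically $A$-quasiconvex, as the field $v=\sin(2\pi x_3)\operatorname{diag}(1,-1)$ shows.

In the plane, let $A=(\partial_1^2-\partial_2^2)\operatorname{div}$, whose uncontrollable part is not elliptic \cite[\S3]{HNR}. A compactly supported $A$-quasiconvex integrand is compactly supported $\operatorname{div}$-quasiconvex. It is therefore convex \cite{Ra,FM}, and so periodically $A$-quasiconvex by Jensen's inequality.
\end{example}

\end{document}
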